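\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{rk}{\sc Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Graff}{Graff}

\title{A short proof of the CLT for Lipschitz-Killing curvatures\\ of Gaussian excursion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kratz and Vadlamani \cite{KV} showed that the Lipschitz-Killing curvatures of the excursion set of a smooth isotropic Gaussian field, observed in a growing cube, satisfy a central limit theorem. We give a short proof under the same hypotheses. The Kac-Rice formula, applied to a fixed mixture of the field with an independent copy, yields both the chaos expansion of the curvatures and the bound needed to sum it. No Dirac mass is approximated, and the Stein-Malliavin method is not used. One variance estimate covers the interior and the boundary of the cube. The limiting variance is shown to be positive at every level.
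\end{abstract}

\section{Introduction and main result}

The fluctuations of geometric functionals of smooth Gaussian fields are by now well understood, but the proofs tend to be long. The reason is that the functionals are integrals of singular functions of the field and its derivatives. This paper gives a short treatment of a basic example.

Let $f$ be a random field on $\R^d$ and let $\TT=[-T,T]^d$, with volume $|\TT|$. The excursion set of $f$ above a level $u$ is
\[
A_u(f;\TT)=\{x\in\TT: f(x)\ge u\}.
\]
Its {\it Lipschitz-Killing curvatures} (LKCs) $\LL_0,\dots,\LL_d$ range from the Euler-Poincar\'e characteristic $\LL_0$ to the volume $\LL_d$. We prove the following theorem of Kratz and Vadlamani \cite{KV}, whose hypotheses are recalled in Section~\ref{ss:assume}.

\begin{theo}\label{main}
Let $f$ be a centred, unit variance, isotropic Gaussian field on $\R^d$ with $C^3$ paths, satisfying (H1), (H2) and (H3). For every $u\in\R$ and $k=0,\dots,d$, the ratio $\var\LL_k(A_u(f;\TT))/|\TT|$ has a limit $\sigma_k^2(u)\in(0,\infty)$ as $T\to\infty$, and
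\[
\frac{\LL_k(A_u(f;\TT))-\E\,\LL_k(A_u(f;\TT))}{|\TT|^{1/2}}\ \xrightarrow{\ d\ }\ N\big(0,\sigma_k^2(u)\big).
\]
\end{theo}

\begin{rk}
The case $k=0$ is due to Estrade and Le\'on \cite{EL}; for $k=d$ see \cite{Pham}. M\"uller \cite{Mu} obtained the CLT for all LKCs in parallel with \cite{KV}, with open balls as windows. In \cite{KV}, the positivity of $\sigma_{d-k}^2(u)$ is inferred from the first chaos, whose contribution vanishes at the zeros of the Hermite polynomial $H_k$. Our proof covers these levels too.
\end{rk}

The proofs in \cite{EL,KV,Mu}, and the later one for critical points in \cite{ADD}, follow the method of Kratz and Le\'on \cite{KL}. One writes the functional with a Dirac mass, mollifies it, and proves that the mollified functional converges in $L^2$. That convergence rests on the continuity in $y$ of the second moment of the number of solutions of $\nabla f=y$. One then computes and bounds Hermite coefficients, passes to the limit in the expansion, and estimates contractions of multiple integrals. More recently, Gass \cite{Ga} has developed a spectral form of the chaos approach for nodal volumes and critical points, and McAuley \cite{McA} has treated $\LL_0$ for $C^4$ fields by quasi-association.

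We replace the mollification and the coefficient estimates by one observation. Let $f'$ be an independent copy of $f$. Given $f$, the field $\frac12f+\frac{\sqrt3}2f'$ is still a nondegenerate Gaussian field. By the Kac-Rice formula, the conditional mean of its curvature is the integral of an ordinary function of $(f,\nabla f,\nabla^2f)$, of polynomial growth. By Mehler's formula, taking this conditional mean simply multiplies the $q$-th chaos by $2^{-q}$. Undoing the multiplication costs a factor $4^q$ in covariances, which is harmless between points whose correlation is below $1/8$. Between nearby points a bound on the second moment is enough.

Several ingredients are borrowed. The reduction to critical points by the Crofton formula is that of \cite{KV,Mu}. The separation of near and distant cubes comes from \cite{EL}, where the distant ones are handled by Arcones' inequality \cite{Ar}. The second moment is bounded by divided differences, as in \cite{Cu,GS}, and the final cumulant argument goes back to Breuer and Major \cite{BM}. Mixing a field with an independent copy is a standard device, used for excursion sets in \cite{BMR}. The closest precedent we know for our use of it is the work of Huang, Su and Wang \cite{HSW} on zeros of random trigonometric polynomials. They derive a smoothed Kac formula from the known Hermite expansion, and later remove the smoothing. We keep the smoothing fixed and derive the expansion from it.

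Section~\ref{s:prelim} states the textbook results that we use, and the hypotheses. Section~\ref{s:proof} contains the proof: square integrability in Section~\ref{ss:L2}, the expansion in Section~\ref{ss:hermite}, the variance in Section~\ref{ss:var}, and the Gaussian limit in Section~\ref{ss:clt}. Section~\ref{s:disc} discusses the hypotheses and joint convergence.

\section{Preliminaries}\label{s:prelim}

\subsection{It\^o-Wiener chaos and Mehler's formula}

References for this subsection are \cite{NP,PT}. Let $\pi_q$ be the orthogonal projection onto the $q$-th Wiener chaos generated by $f$, and put $\pi_{>Q}=\sum_{q>Q}\pi_q$. If $f'$ is an independent copy of $f$ and $\Phi(f)\in L^2$, {\it Mehler's formula} reads
\begin{equation}\label{mehler}
\E\Big[\Phi\big(\tfrac12f+\tfrac{\sqrt3}2f'\big)\,\Big|\,f\Big]=\sum_{q\ge0}2^{-q}\,\pi_q\Phi(f).
\end{equation}

The symmetric Hermite tensors $\HH_q(z)\in(\R^D)^{\otimes q}$ are defined by $e^{s\cdot z-|s|^2/2}=\sum_q\langle s^{\otimes q},\HH_q(z)\rangle/q!$. For $D=1$ they are the Hermite polynomials $H_q$. Let $Y$ be a standard Gaussian vector in $\R^D$. Every $G$ with $\|G\|^2:=\E\,G(Y)^2<\infty$ has an expansion in terms of symmetric tensors $b_q$, with
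\begin{equation}\label{hermite}
G=\sum_{q\ge0}\langle b_q,\HH_q\rangle,\qquad \|G\|^2=\sum_{q\ge0}q!\,|b_q|^2,\qquad \E\,G(Y+v)=\sum_{q\ge0}\langle b_q,v^{\otimes q}\rangle\quad(v\in\R^D).
\end{equation}
If the coordinates of $Y$ lie in the first chaos, then $\pi_qG(Y)=\langle b_q,\HH_q(Y)\rangle$. If $Y,Y'$ are jointly Gaussian standard vectors with $\E[Y Y'^{\top}]=\Gamma$, the generating function gives
\begin{equation}\label{cov}
\E\big[\langle b_q,\HH_q(Y)\rangle\,\langle b_q,\HH_q(Y')\rangle\big]=q!\,\langle b_q,\Gamma^{\otimes q}b_q\rangle .
\end{equation}

We also need the {\it diagram formula}. Let $p$ be a polynomial and let $Y_1,\dots,Y_n$ be jointly Gaussian standard vectors. The joint cumulant of $p(Y_1),\dots,p(Y_n)$ is a finite linear combination of products, with coefficients depending only on $p$ and $n$. Each product runs over the edges $\{i,j\}$ of a connected multigraph on $\{1,\dots,n\}$, and each edge contributes an entry of $\E[Y_iY_j^\top]$.

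\subsection{Lipschitz-Killing curvatures and Crofton's formula}

Let $\omega_n$ be the volume of the unit ball of $\R^n$. If $M\subset\R^d$ is a compact set of positive reach, its $\varepsilon$-neighbourhood has volume $\sum_j\omega_{d-j}\varepsilon^{d-j}\LL_j(M)$ for small $\varepsilon$, and this defines the LKCs. Write $\Gr(d,k)$ and $\Graff(d,k)$ for the spaces of linear and affine $k$-dimensional subspaces of $\R^d$. The direction of a flat $F\in\Graff(d,k)$ is always denoted by $V$. The invariant measure $\nu$ on $\Graff(d,k)$ is given by
\begin{equation}\label{nu}
\int\Phi\,d\nu=\kappa\int_{\Gr(d,k)}\int_{V^\perp}\Phi(V+y)\,dy\,dV,\qquad \kappa=\binom dk\frac{\omega_d}{\omega_k\,\omega_{d-k}},
\end{equation}
where $dV$ is the invariant probability. {\it Crofton's formula} (\cite[\S6]{Fe}, \cite[Theorem 13.1.1]{AT}) states that
\begin{equation}\label{crofton}
\LL_{d-k}(M)=\int\LL_0(M\cap F)\,d\nu(F).
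\end{equation}

\subsection{Euler-Poincar\'e characteristic and critical points}

For a linear subspace $W$, let $\nabla_Wg$ and $\nabla^2_Wg$ be the gradient and Hessian of $g$ along $W$. When $W=\{0\}$, every point is critical, determinants and densities equal $1$, and Lebesgue measure is counting measure.

Let $P\subset\R^d$ be a compact convex polytope. Faces are relatively open, and the relative interior of $P$ is one of them. A face $J$ has a direction space $W_J$ and a cone $N_J\subset\R^d$ of outward normals. Call $g\in C^3$ {\it regular} on $P$ if, at each point $x$ of each face $J$ where $\nabla_{W_J}g(x)=0$,
\[
\det\nabla^2_{W_J}g(x)\ne0,\qquad g(x)\neq u,\qquad \nabla_{W_{J'}}g(x)\ne0\ \text{ for all faces $J'\ne J$ with $J\subset\overline{J'}$}.
\]
In that case $P\cap\{g\ge u\}$ has positive reach \cite[Theorem 4.10]{Fe}, and {\it Morse's formula} \cite[Section 9.2 and Corollary 9.3.5]{AT} gives
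\begin{equation}\label{morse}
\LL_0(P\cap\{g\ge u\})=\sum_J\ \sum_{x\in J,\ \nabla_{W_J}g(x)=0}\one\{g(x)\ge u,\ \nabla g(x)\in N_J\}\,\sgn\det\big(-\nabla^2_{W_J}g(x)\big).
\end{equation}

Such sums are averaged by the {\it Kac-Rice formula} \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. Let $(Y,Y')$ be a continuous Gaussian field, not necessarily centred, on an open set $U\subset\R^l$. Suppose that $Y$ takes values in $\R^l$ and has $C^2$ paths, and that each $Y(x)$ has a density $p_{Y(x)}$. Then the zeros of $Y$ are a.s.\ nondegenerate, and for Borel $B\subset U$ and Borel $w\ge0$,
\begin{equation}\label{KR}
\E\sum_{x\in B,\ Y(x)=0}w(Y'(x))=\int_B\E\big[w(Y'(x))\,|\det DY(x)|\ \big|\ Y(x)=0\big]\,p_{Y(x)}(0)\,dx .
\end{equation}
Conditioning is by Gaussian regression. The usual statement, for compact $B$ and bounded continuous $w$, implies this one because both sides are measures. If instead $Y$ takes values in $\R^{l'}$ with $l'>l$, then a.s.\ it has no zero; this is {\it Bulinskaya's lemma} \cite[Proposition 6.11]{AW}.

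\subsection{Setting and assumptions}\label{ss:assume}

From now on $f$ is a centred Gaussian field with $C^3$ paths and $\E[f(x)f(y)]=r(x-y)$, where $r$ is radial and $r(0)=1$. By Fernique's theorem, the $C^3$ norm of $f$ on a compact set has all moments. By stationarity, $\nabla f(x)$ is independent of $(f(x),\nabla^2f(x))$. The hypotheses of \cite{KV} are as follows.
\begin{itemize}
\item[(H1)] $r$ is $C^4$, and $|x|^{-2}(\nabla^2r(x)-\nabla^2r(0))$ is bounded near $0$.
\item[(H2)] The derivatives of $r$ of orders $0$ to $4$ are integrable and tend to $0$ at infinity.
\item[(H3)] The spectral density $h$, defined by $r(x)=\int e^{ix\cdot\xi}h(\xi)\,d\xi$, satisfies $h(0)>0$.
\end{itemize}
Condition (H1) already follows from the smoothness of the paths. In \cite{KV}, (H2) is phrased in terms of the matrix $\gamma$ defined below. The two forms are equivalent, since the entries of $\gamma$ and these derivatives span the same space of functions.

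By (H2), $h$ exists and is continuous, so it is positive on a nonempty open set. It follows that
\begin{equation}\label{nondeg}
\text{the variables $\partial^\alpha f(x_j)$, with $|\alpha|\le2$ and $x_1,\dots,x_n$ distinct, are linearly independent.}
\end{equation}
Indeed, a linear combination has variance $\int|\sum_jP_j(\xi)e^{ix_j\cdot\xi}|^2h(\xi)\,d\xi$ for some polynomials $P_j$. An exponential polynomial vanishes on an open set only if all the $P_j$ are zero.

Let $\Lambda\Lambda^\top$ be the covariance matrix of $(\partial^\alpha f(0))_{|\alpha|\le2}\in\R^D$, where $D=(d+1)(d+2)/2$. For $g\in C^3$ set
\[
Z^g(x)=\Lambda^{-1}\big(\partial^\alpha g(x)\big)_{|\alpha|\le2},\qquad Z=Z^f.
\]
Each $Z(x)$ is a standard Gaussian vector, and
\begin{equation}\label{gamma}
\gamma(x):=\E[Z(x)Z(0)^\top]=\int e^{ix\cdot\xi}\,\zeta(\xi)\zeta(\xi)^*\,h(\xi)\,d\xi,\qquad \zeta(\xi)=\Lambda^{-1}\big((i\xi)^\alpha\big)_{|\alpha|\le2}.
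\end{equation}
Let $\psi(x)$ be the operator norm of $\gamma(x)$. It is the largest correlation between a linear combination of derivatives of order at most $2$ at $x$ and such a combination at $0$. Hence $\psi\le1$, and $\psi$ is radial by isotropy. By (H2) it is integrable on $\R^d$ and tends to $0$ at infinity. Polar coordinates then show that
\begin{equation}\label{psi}
\int_L\psi(x)\,dx<\infty\qquad\text{for every linear subspace $L$ of $\R^d$.}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We fix $u$ and $k$ and study $\LL_{d-k}$. Constants $C$ depend only on $u$, $k$ and the law of $f$.

Let $J$ be a face of $\TT$, with dimension $m$, direction space $L$ and normal cone $N$. If $m<d-k$, almost every flat $F\in\Graff(d,k)$ misses $J$. Otherwise, for almost every $F$, we have $V+L=\R^d$, and
\[
W=V\cap L\quad\text{has dimension}\quad l=m+k-d .
\]
The faces of the polytope $\TT\cap F$ are the nonempty sets $J\cap F$, with direction $W$ and normal cone $N+V^\perp$. Accordingly, for a bounded Borel subset $B$ of a translate of $L$, we define
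\begin{equation}\label{mu}
\mu^g_{L,N}(B)=\int\sum_{x\in B\cap F,\ \nabla_Wg(x)=0}\one\{g(x)\ge u,\ \nabla g(x)\in N+V^\perp\}\,\sgn\det\big(-\nabla_W^2g(x)\big)\,d\nu(F).
\end{equation}
The integrand is measurable in $(F,g)$, since only nondegenerate critical points contribute and these vary continuously. Lemma~\ref{L2} below shows that for $g=f$ the integral converges absolutely a.s.

By \eqref{nondeg} and the results quoted around \eqref{KR}, $f$ is a.s.\ regular on any given polytope. So a.s.\ it is regular on $\TT$ and, by Fubini's theorem, on $\TT\cap F$ for almost every $F$. Formulas \eqref{crofton} and \eqref{morse} give
\begin{equation}\label{faces}
\LL_{d-k}(A_u(f;\TT))=\sum_{J:\ \dim J\ge d-k}\mu^f_{L,N}(J)\qquad\text{a.s.}
\end{equation}
There are finitely many pairs $(L,N)$, and they do not depend on $T$. We fix one, and write $\mu^g=\mu^g_{L,N}$ and $\mu=\mu^f$. By stationarity, $\mu(J)$ has the same law as $\mu(\TT_m)$, where $\TT_m=(-T,T)^m\subset L\cong\R^m$. The proof has three steps:
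\begin{enumerate}
\item $\mu$ is square integrable, and its chaos components are integrals of polynomials in $Z$;
\item $\var\mu(\TT_m)/|\TT_m|$ converges, and high chaoses contribute little to it;
\item a sum of finitely many chaos components is asymptotically Gaussian.
\end{enumerate}

\subsection{Square integrability}\label{ss:L2}

\begin{lem}\label{L2}
If $B\subset L$ is a Borel subset of a unit cube, then $\E\,\mu(B)^2\le C$. The same holds with absolute values inside the sum in \eqref{mu}.
\end{lem}

\begin{proof}
Let $K\supset B$ be a closed unit cube of $\R^d$. Let $S$ be an affine subspace with direction $W$ and dimension $l$, and let $n$ be the number of zeros of $\nabla_Wf$ in $S\cap K$. The flats meeting $K$ have finite $\nu$-measure. By Minkowski's inequality, it is therefore enough to prove $\E\,n^2\le C$ uniformly in $S$ and $K$. This is trivial for $l=0$, so let $l\ge1$.

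Formula \eqref{KR} gives $\E\,n\le C$. Applied to $(x,x')\mapsto(\nabla_Wf(x),\nabla_Wf(x'))$ off the diagonal, it gives
\begin{equation}\label{two}
\E\,n(n-1)=\iint_{(S\cap K)^2}\E\Big[\big|\det\nabla_W^2f(x)\det\nabla_W^2f(x')\big|\ \Big|\ \nabla_Wf(x)=\nabla_Wf(x')=0\Big]\,p_{x,x'}\,dx\,dx',
\end{equation}
where $p_{x,x'}$ is the joint density of the two gradients at $0$. Write $x'=x+te$ with $e\in W$, $|e|=1$, and put
\[
\Delta=\Big(\nabla_Wf(x),\ \frac{\nabla_Wf(x')-\nabla_Wf(x)}t\Big)=\Big(\nabla_Wf(x),\ \int_0^1\nabla_W^2f(x+ste)\,e\,ds\Big).
\]
The last expression makes sense at $t=0$ as well. The determinant of its covariance matrix does not depend on $x$. It is a continuous function of $(W,e,t)$ on the compact set where $0\le t\le\sqrt d$, and it is positive there by \eqref{nondeg}. Hence $p_{x,x'}=t^{-l}p_\Delta(0)\le Ct^{-l}$.

Let $M$ be the $C^3$ norm of $f$ on $K$. If $\Delta=0$, the integral in $\Delta$ vanishes, so $|\nabla_W^2f(x)e|\le CtM$. The product of determinants in \eqref{two} is then at most $CtM^{2l}$. Given $\Delta=0$, the field has the law of $f-\E[f\,|\,\Delta]$, whose $C^3$ norm on $K$ is at most $M+\E[M\,|\,\Delta]$. So the conditional expectation in \eqref{two} is at most $Ct\,\E M^{2l}$, and
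\[
\E\,n(n-1)\le C\iint_{(S\cap K)^2}|x-x'|^{1-l}\,dx\,dx'\le C.\qedhere
\]
\end{proof}

\subsection{Hermite expansion}\label{ss:hermite}

The next lemma is the key step.

\begin{lem}\label{smooth}
There is a Borel function $G:\R^D\to\R$ with $|G(z)|\le C(1+|z|)^d$ and the following property. For every deterministic $\phi\in C^3(\R^d)$ and every bounded Borel set $B\subset L$, the field $g=\frac12\phi+\frac{\sqrt3}2f'$ satisfies
\[
\E\,\mu^g(B)=\int_BG(Z^\phi(x))\,dx .
\]
\end{lem}

\begin{proof}
Apply \eqref{KR} on $L\cap F$, with $Y=\nabla_Wg$ and $Y'=Z^g$. The mean of the sum in \eqref{mu} is the integral over $x\in B\cap F$ of
\[
p_{\nabla_Wg(x)}(0)\ \E\Big[\one\{g(x)\ge u,\ \nabla g(x)\in N+V^\perp\}\det\big(-\nabla_W^2g(x)\big)\ \Big|\ \nabla_Wg(x)=0\Big].
\]
This quantity is determined by $V$ and by the law of $Z^g(x)$, which is normal with mean $\frac12Z^\phi(x)$ and covariance $\frac34I_D$. We may therefore write it as $G_V(Z^\phi(x))$.

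The density is bounded by a constant. The Hessian of $g$ at $x$ is independent of the gradient, and has mean $\frac12\nabla^2\phi(x)$ and a fixed covariance. Hence $|G_V(z)|\le C(1+|z|)^d$ uniformly in $V$. The same bound holds with the absolute value of the determinant, which justifies Fubini's theorem below.

As $y$ runs over $V^\perp$, the sets $L\cap(V+y)$ are the translates of $W$ inside $L$. So
\[
\int_{V^\perp}\int_{B\cap(V+y)}G_V(Z^\phi(x))\,dx\,dy=\theta_V\int_BG_V(Z^\phi(x))\,dx,
\]
where $\theta_V\in(0,1]$ is the Jacobian of the orthogonal projection from $L\cap W^\perp$ onto $V^\perp$. By \eqref{nu}, the function $G=\kappa\int\theta_VG_V\,dV$ has the required property.
\end{proof}

Since $\|G\|<\infty$, we can use \eqref{hermite} to define symmetric tensors $a_q$, polynomials $p_q$ and covariances $c_q$ by
\[
G=\sum_{q\ge0}2^{-q}p_q,\qquad p_q=\langle a_q,\HH_q\rangle,\qquad c_q(x)=\E\big[p_q(Z(x))\,p_q(Z(0))\big].
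\]

\begin{prop}\label{exp}
For every bounded Borel set $B\subset L$ and every $q\ge1$,
\begin{equation}\label{chaos}
\pi_q\mu(B)=\int_Bp_q(Z(x))\,dx,\qquad |c_q(x)|\le\|G\|^2\,\big(4\psi(x)\big)^q .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{L2}, $\mu(B)\in L^2$. Mehler's formula \eqref{mehler} and Lemma~\ref{smooth}, applied conditionally on $f$ with $\phi=f$, give
\[
\sum_{q\ge0}2^{-q}\pi_q\mu(B)=\int_BG(Z(x))\,dx .
\]
Applying $\pi_q$ to both sides proves the identity. By \eqref{cov} we have $|c_q(x)|\le q!\,|a_q|^2\psi(x)^q$, and by \eqref{hermite} we have $q!\,|a_q|^2\le4^q\|G\|^2$.
\end{proof}

\subsection{Variance bounds}\label{ss:var}

By \eqref{psi} and \eqref{chaos}, $v_q=\int_Lc_q(x)\,dx$ is well defined for $q\ge1$.

\begin{prop}\label{var}
Let $m\ge1$. Then
\begin{equation}\label{tail}
\lim_{Q\to\infty}\ \limsup_{T\to\infty}\ \frac{\E\big(\pi_{>Q}\mu(\TT_m)\big)^2}{|\TT_m|}=0,\qquad\text{and}\qquad \lim_{T\to\infty}\frac{\var\mu(\TT_m)}{|\TT_m|}=\sum_{q\ge1}v_q<\infty .
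\end{equation}
For the interior face, $m=d$, this sum is positive.
\end{prop}

\noindent\underline{\sc Finiteness of the limiting variance}
\smallskip

For $i\in\mathbb{Z}^m$, put $B_i=\TT_m\cap(i+[0,1)^m)$ and $X_i=\pi_{>Q}\mu(B_i)$, so that $\pi_{>Q}\mu(\TT_m)=\sum_iX_i$. Choose $R>0$ such that $\psi(x)\le1/8$ for $|x|\ge R$. Call $i$ and $j$ {\it near} if their unit cubes are at distance less than $R$, and {\it distant} otherwise.

Each index is near to at most $C$ others. By the Cauchy-Schwarz inequality, the near pairs contribute at most $C\sum_i\E X_i^2$ to $\sum_{i,j}\E X_iX_j$. For a distant pair, \eqref{chaos} gives
\[
|\E X_iX_j|\le\|G\|^2\sum_{q>Q}\int_{B_i}\int_{B_j}\big(4\psi(x-y)\big)^q\,dx\,dy\le C\,2^{-Q}\int_{B_i}\int_{B_j}\psi(x-y)\,dx\,dy .
\]
By \eqref{psi}, the distant pairs contribute at most $C2^{-Q}|\TT_m|$.

All but $O(T^{m-1})$ of the nonempty $B_i$ are full unit cubes, and for the others $\E X_i^2\le C$ by Lemma~\ref{L2}. By stationarity,
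\[
\limsup_{T\to\infty}\frac{\E\big(\pi_{>Q}\mu(\TT_m)\big)^2}{|\TT_m|}\le C\,\E\big(\pi_{>Q}\mu([0,1)^m)\big)^2+C\,2^{-Q}.
\]
The right side tends to $0$ as $Q\to\infty$, because $\mu([0,1)^m)\in L^2$. This is the first part of \eqref{tail}. For fixed $q\ge1$, dominated convergence gives
\begin{equation}\label{vq}
\frac{\var\pi_q\mu(\TT_m)}{|\TT_m|}=\int_Lc_q(x)\,\frac{|\TT_m\cap(\TT_m+x)|}{|\TT_m|}\,dx\ \longrightarrow\ v_q .
\end{equation}
In particular $v_q\ge0$. The second part of \eqref{tail} now follows from the first and from the orthogonality of the chaoses.
\medskip

\noindent\underline{\sc Nondegeneracy of the limit}
\smallskip

Take $L=\R^d$ and $N=\{0\}$. The lowest coefficients can be read off from the dependence of the mean on the level. Level shifts are used for variance lower bounds in \cite{BMM}, and spectral formulas such as \eqref{v12} appear in \cite{ADD,Ga}.

Let $\varphi$ be the standard normal density and $\lambda=\var\partial_1f(0)$. On a $k$-flat, the mean of the signed count in \eqref{mu} is $(\lambda/2\pi)^{k/2}\int_u^\infty H_k\varphi$ per unit volume. This is \cite[Lemma 11.7.1]{AT} for $k\ge1$, and is obvious for $k=0$. By \eqref{nu},
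\[
\E\,\mu(B)=\rho(u)\,|B|,\qquad \rho(u)=c\int_u^\infty H_k(s)\varphi(s)\,ds,\qquad c=\kappa\,(\lambda/2\pi)^{k/2}>0 .
\]
Apply Lemma~\ref{smooth} with $\phi=f+t$, for a constant $t$, and average over $f$. The field $g$ then has the law of $f+t/2$, and $Z^\phi=Z+t\zeta(0)$. By \eqref{hermite},
\[
\rho(u-t/2)=\E\,G\big(Z(0)+t\zeta(0)\big)=\sum_{q\ge0}(t/2)^q\,\langle a_q,\zeta(0)^{\otimes q}\rangle\qquad(t\in\R).
\]
Viewing $a_2$ as a symmetric matrix and comparing powers of $t$, we obtain
\[
a_1\cdot\zeta(0)=-\rho'(u)=c\,H_k(u)\varphi(u),\qquad \zeta(0)^*a_2\,\zeta(0)=\tfrac12\rho''(u)=\tfrac c2\,H_{k+1}(u)\varphi(u).
\]
By \eqref{cov}, $c_1=a_1^\top\gamma\,a_1$ and $c_2=2\operatorname{tr}(a_2\gamma\,a_2\gamma^\top)$. Fourier inversion and Plancherel's identity, applied to \eqref{gamma}, give
\begin{equation}\label{v12}
v_1=(2\pi)^d\,\big(a_1\cdot\zeta(0)\big)^2\,h(0),\qquad v_2=2(2\pi)^d\int\big(\zeta(\xi)^*a_2\,\zeta(\xi)\big)^2\,h(\xi)^2\,d\xi .
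\end{equation}
If $H_k(u)\ne0$, then $v_1>0$ by (H3). If $H_k(u)=0$, then $H_{k+1}(u)\ne0$, since consecutive Hermite polynomials have no common zero. The integrand of $v_2$ is then continuous, nonnegative, and positive at $\xi=0$, so $v_2>0$. This proves Proposition~\ref{var}. \qed

\subsection{The Gaussian limit}\label{ss:clt}

In \eqref{faces}, a face of dimension $m<d$ contributes a term of variance $O(T^m)=o(|\TT|)$. This follows from Proposition~\ref{var} for $m\ge1$, and from Lemma~\ref{L2} for $m=0$. After centring and division by $|\TT|^{1/2}$, these terms tend to $0$ in $L^2$. It remains to treat the interior face, for which we set
\[
\sigma^2_{d-k}(u)=\sum_{q\ge1}v_q\in(0,\infty),\qquad S_T=\frac{\mu(\TT_d)-\E\,\mu(\TT_d)}{|\TT|^{1/2}} .
\]
Proposition~\ref{var} gives $\var S_T\to\sigma_{d-k}^2(u)$.

Fix $Q$ and let $p=p_1+\dots+p_Q$. By \eqref{chaos}, the projection of $S_T$ onto the first $Q$ chaoses is
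\[
S_T^Q=|\TT|^{-1/2}\int_\TT p(Z(x))\,dx .
\]
It is centred, and its variance tends to $v_1+\dots+v_Q$ by \eqref{vq}. Its $n$-th cumulant is $|\TT|^{-n/2}$ times the integral over $\TT^n$ of the joint cumulant of $p(Z(x_1)),\dots,p(Z(x_n))$.

In each term of the diagram formula, choose a spanning tree. Bound the factors on its edges by $\psi(x_i-x_j)$ and the other factors by $1$. Integrating out the leaves one at a time, we bound the $n$-th cumulant in absolute value by
\[
C_{n,Q}\,|\TT|^{1-n/2}\Big(\int_{\R^d}\psi\Big)^{n-1},
\]
which tends to $0$ for $n\ge3$. By the method of moments, $S_T^Q$ converges in law to $N(0,v_1+\dots+v_Q)$.

Finally, $|\E\,e^{isS_T}-\E\,e^{isS_T^Q}|\le|s|\,\|S_T-S_T^Q\|_2$. Letting $T\to\infty$ and then $Q\to\infty$, and using \eqref{tail}, we obtain $\E\,e^{isS_T}\to\exp(-s^2\sigma_{d-k}^2(u)/2)$. Theorem~\ref{main} is proved. \qed

\section{Discussion}\label{s:disc}

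{\sc The role of the assumptions.} Isotropy was used only for \eqref{psi}, which controls the boundary faces, and for the explicit form of $\rho$. Condition (H3) was used only for positivity. Even there it is needed only when $H_{k+1}(u)=0$. At any other level the polynomial $\zeta(\xi)^*a_2\zeta(\xi)$ is nonzero, so it cannot vanish on the open set $\{h>0\}$, and $v_2>0$.
\medskip

\noindent{\sc Joint convergence.} The joint behaviour of the different LKCs is raised as a question in \cite{KV}. The argument above gives it with no further work; we do not claim that the statement is new.

\begin{cor}
Let $f$ be as in Theorem~\ref{main}, without assuming (H3). For any pairs $(k_1,u_1),\dots,(k_n,u_n)$, the vector with coordinates $|\TT|^{-1/2}\big(\LL_{k_i}(A_{u_i}(f;\TT))-\E\,\LL_{k_i}(A_{u_i}(f;\TT))\big)$ converges in law to a centred Gaussian vector.
\end{cor}

\begin{proof}
The boundary faces are negligible in each coordinate. A linear combination of the interior functionals $\mu$ is additive and stationary, and it satisfies the conclusions of Lemmas~\ref{L2} and~\ref{smooth}. Apart from positivity, the rest of the proof used nothing else about $\mu$. The Cram\'er-Wold theorem gives the result.
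\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} R.~J. Adler and J.~E. Taylor. {\it Random Fields and Geometry}. Springer, 2007.

\bibitem{Ar} M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\it Ann. Probab.} 22 (1994), 2242--2274.

\bibitem{ADD} J.-M. Aza\"{\i}s, F. Dalmao and C. Delmas. Multivariable CLT for critical points. arXiv:2401.09117.

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor. {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{BMM} D. Beliaev, M. McAuley and S. Muirhead. Fluctuations of the number of excursion sets of planar Gaussian fields. {\it Probab. Math. Phys.} 3 (2022), 105--144.

\bibitem{BMR} D. Beliaev, S. Muirhead and A. Rivera. A covariance formula for topological events of smooth Gaussian fields. {\it Ann. Probab.} 48 (2020), 2845--2893.

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} 13 (1983), 425--441.

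\bibitem{Cu} J. Cuzick. Conditions for finite moments of the number of zero crossings for Gaussian processes. {\it Ann. Probab.} 3 (1975), 849--858.

\bibitem{EL} A. Estrade and J.~R. Le\'on. A central limit theorem for the Euler characteristic of a Gaussian excursion set. {\it Ann. Probab.} 44 (2016), 3849--3878.

\bibitem{Fe} H. Federer. Curvature measures. {\it Trans. Amer. Math. Soc.} 93 (1959), 418--491.

\bibitem{Ga} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356.

\bibitem{GS} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. arXiv:2305.17586.

\bibitem{HSW} A. Huang, Z. Su and X. Wang. A quantitative CLT for the zeros of random trigonometric polynomials. arXiv:2610.16986.

\bibitem{KL} M. Kratz and J.~R. Le\'on. Central limit theorems for level functionals of stationary Gaussian processes and fields. {\it J. Theoret. Probab.} 14 (2001), 639--672.

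\bibitem{KV} M. Kratz and S. Vadlamani. CLT for Lipschitz-Killing curvatures of excursion sets of Gaussian fields. arXiv:1607.07507, 2016.

\bibitem{McA} M. McAuley. Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.

\bibitem{Mu} D. M\"uller. A central limit theorem for Lipschitz-Killing curvatures of Gaussian excursions. {\it J. Math. Anal. Appl.} 452 (2017), 1040--1081.

\bibitem{NP} I. Nourdin and G. Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{PT} G. Peccati and M.~S. Taqqu. {\it Wiener Chaos: Moments, Cumulants and Diagrams}. Springer, 2011.

\bibitem{Pham} V.-H. Pham. On the rate of convergence for central limit theorems of sojourn times of Gaussian fields. {\it Stochastic Process. Appl.} 123 (2013), 2158--2174.

\end{thebibliography}
\end{document}
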